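\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of birational homomesy]
{A short proof of birational homomesy for products of two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Einstein and Propp that the
product of the entries in a file of $[a]\times[b]$ is multiplicatively homomesic
under birational promotion and rowmotion. We work from the definitions, and in
particular we prove, rather than quote, that both maps have order $a+b$.
The orbit products come from a closed formula: under promotion, the product along
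the $\ell$th file is a constant times $\ell$ successive values of one corner
entry. The order comes from tossing a coin in each square of the Hasse diagram
and noticing that two random walks, one going up and one going down, search for
the same chain of squares.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rowmotion, which goes back to Brouwer and Schrijver~\cite{BS74}, permutes the
order ideals of a finite poset $P$. Cameron and Fon-Der-Flaass~\cite{CF95} wrote
it as a product of involutions, now called toggles, and Striker and
Williams~\cite{SW12} obtained a second map, promotion, by applying the same
toggles in a different order. For $P=[a]\times[b]$, Propp and Roby~\cite{PR15}
found that the number of elements an ideal has in a given \emph{file} (a vertical
line of the Hasse diagram) has the same average on every orbit. Einstein and
Propp~\cite{EP21} traced this to an identity for birational versions of the two
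maps. Here is their main theorem, with the periodicity that makes it a statement
about orbits. The terms are defined in Section~\ref{sec:background}.

\begin{theo}
\label{thm:main}
Let $T$ be birational promotion or birational rowmotion on $P=[a]\times[b]$, with
boundary values $\alpha,\omega>0$. Put $n=a+b$, and write $|f|_\ell$ for the
product of the entries of $f\in(\R^+)^P$ in the $\ell$th file.
\begin{enumerate}
\item[(i)] For every $f$ and every $1\le\ell\le n-1$,
\[
\prod_{t=0}^{n-1}|T^tf|_\ell=\alpha^{A_\ell}\omega^{B_\ell},
\qquad A_\ell=\min\bigl(b\ell,\,a(n-\ell)\bigr),
\quad B_\ell=\min\bigl(a\ell,\,b(n-\ell)\bigr).
\]
The product of these numbers over all $\ell$ is $(\alpha\omega)^{nab/2}$.
\item[(ii)] The map $T$ has order $n$.
\end{enumerate}
\end{theo}

\noindent
(The two minima switch at $\ell=a$ and $\ell=b$, which gives the four cases
displayed in~\cite[\S5]{EP21}.)

Einstein and Propp prove (i) for promotion by rotating a sequence of $n$
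quotients when $\alpha=\omega=1$, then rescaling by $n$th roots and evaluating the
constants case by case. They reach rowmotion through a conjugating map whose
equivariance is proved by induction, and they rely for (ii) on Grinberg and
Roby~\cite{GR15}. The later treatments in~\cite{Oka21,DHPP23} also need the period
as an input to get (i) for rowmotion. The period is the hard part. Its known
proofs, surveyed in~\cite[\S5]{GR26}, use Pl\"ucker relations and Zariski
density~\cite{GR15}, families of nonintersecting paths~\cite{MR19}, the octahedron
recurrence~\cite{JL22}, or a conversion lemma for path sums proved by
interpolating through ``path-jump-paths''~\cite{GR22}.

Our proof uses none of this apparatus and quotes no result. It has three steps.
The first is a closed formula for $|f|_\ell$ along a promotion orbit
(Theorem~\ref{thm:corner}), from which (i) for promotion can be read off for all
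$\alpha$, $\omega$ and $\ell$ at once. The second is a coupling of two random
walks (Lemma~\ref{lem:dual}), which shows that a rowmotion orbit agrees with its
own reflection along one side of $P$. The third is the remark that an orbit is
determined by one side. So an orbit equals its reflection, and reflecting twice
advances time by $n$.

We owe several ideas to earlier work. Lemma~\ref{lem:file} is the cancellation
underlying the proof in~\cite[\S5]{EP21} (see also~\cite[\S6]{Oka21}), and for
$\alpha=\omega=1$ Theorem~\ref{thm:corner} is equivalent to the rotation found
there. Lemma~\ref{lem:shear} is the recombination of~\cite[\S6]{EP21}, viewed as a
change of time coordinate as in~\cite[\S5]{GR26}. The plan of proving reciprocity
on the boundary by path sums and then moving inward is that of~\cite{GR22}.
Identity~\eqref{eq:shift} is a case of the chain shifting lemma of Johnson and
Liu~\cite{JL22}, a close relative of the conversion lemma. They reproved it by the
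duality of plane trees in order to compare rectangles with
trapezoids~\cite{JL23}; that is the closest precedent for
Section~\ref{sec:walks}, and our coupling is a probabilistic form of their
duality. Dual walks of this kind are also familiar from directed
polymers~\cite{GRSY15,RSS23}. What we contribute is the closed formula with
general boundary values, a proof of the duality by greedy search that needs no
trees or tree weights, the treatment of the interior by symmetry and uniqueness,
and the resulting short route to the whole theorem.

After the definitions in Section~\ref{sec:background}, we prove (i) for promotion
in Section~\ref{sec:files}. Sections~\ref{sec:walks} and~\ref{sec:period}, which
are independent of Section~\ref{sec:files}, give the period of rowmotion.
Section~\ref{sec:recombine} transfers each result to the other map and completes
the proof. Section~\ref{sec:tropic} records some consequences.

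\section{Background}
\label{sec:background}

\subsection{Homomesy}

If $T^n$ is the identity on a set $X$, a positive function $F$ on $X$ is called
\emph{multiplicatively homomesic} when $\prod_{t=0}^{n-1}F(T^tx)$ does not depend
on $x$. Theorem~\ref{thm:main} thus says that each file product is
multiplicatively homomesic.

\subsection{Posets and toggling}

Throughout, $a,b\ge1$, $n=a+b$, and $P=[a]\times[b]$ is ordered componentwise. The
element $(i,j)$ has \emph{rank} $\rk(i,j)=i+j-1$ and lies in the \emph{file}
$S_\ell$ with $\ell=j-i+a$. The files $S_1,\dots,S_{n-1}$ are drawn from left to
right, so $S_1$ consists of the left corner $(a,1)$. We form $\hat P$ by adjoining
a least element $\hat0$ of rank $0$ and a greatest element $\hat1$ of rank $n$,
and write $y\lessdot x$ when $x$ covers $y$ in $\hat P$.

Fix $\alpha,\omega>0$. An \emph{array} is a function $f:P\to\R^+$, extended by
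$f(\hat0)=\alpha$ and $f(\hat1)=\omega$. We put
$|f|_\ell=\prod_{x\in S_\ell}f(x)$ and $|f|_0=|f|_n=1$. For $x\in P$ let
\[
L_f(x)=\sum_{y\lessdot x}f(y),\qquad
R_f(x)=\Bigl(\,\sum_{y\gtrdot x}\frac1{f(y)}\Bigr)^{-1}.
\]
The \emph{toggle} at $x$ is the involution that replaces $f(x)$ by
$L_f(x)R_f(x)/f(x)$ and changes nothing else. Toggles in one rank commute, as do
toggles in one file. \emph{Rowmotion} $\rho$ toggles the ranks from top to bottom,
and \emph{promotion} $\pi$ toggles the files from left to right.

By an \emph{orbit} of $T$ we mean a sequence $(T^tf)_{t\in\Z}$. When rowmotion
reaches $x$, it has toggled the upper covers of $x$ but not the lower ones. So a
sequence of arrays $(f_t)$ is a rowmotion orbit if and only if
\begin{equation}
\label{eq:row}
f_t(x)\,f_{t+1}(x)=L_t(x)\,R_{t+1}(x)\qquad(x\in P,\ t\in\Z),
\end{equation}
where $L_t$ and $R_t$ stand for $L_{f_t}$ and $R_{f_t}$.

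\section{Files and the left corner}
\label{sec:files}

For $0\le\ell\le n$ put
\[
d_\ell=\alpha^{\max(\ell-a,0)}\,\omega^{\max(\ell-b,0)},
\]
and for $1\le\ell\le n-1$ put $c_\ell=d_{\ell-1}d_{\ell+1}/d_\ell^2$. Thus
$c_\ell$ consists of a factor $\alpha$ if $\ell=a$ and a factor $\omega$ if
$\ell=b$.

\begin{lemma}
\label{lem:file}
For every array $f$ and $1\le\ell\le n-1$,
\[
\prod_{x\in S_\ell}L_f(x)R_f(x)=c_\ell\,|f|_{\ell-1}\,|f|_{\ell+1}.
\]
\end{lemma}

\begin{proof}
List $S_\ell$ as $x_1<\dots<x_m$. The upper covers of $x_r$ and the lower covers
of $x_{r+1}$ are the same two elements $y,y'$, so
$R_f(x_r)L_f(x_{r+1})=f(y)f(y')$. Also $x_1$ has just one lower cover and $x_m$
has just one upper cover. So the left side is the product of $f$ over the
neighbors of $S_\ell$ in $\hat P$, each taken once. These are the elements of the
adjacent files, together with $\hat0$ if $\ell=a$ and $\hat1$ if $\ell=b$.
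\end{proof}

\begin{theo}
\label{thm:corner}
Let $z_t=(\pi^tf)(a,1)$. For $0\le\ell\le n$ and all $t\in\Z$,
\begin{equation}
\label{eq:corner}
d_\ell\,|\pi^tf|_\ell=z_tz_{t+1}\cdots z_{t+\ell-1}.
\end{equation}
\end{theo}

\begin{proof}
Call the left side $p_\ell(t)$, so that $p_0(t)=1$ and $p_1(t)=z_t$. Promotion
toggles $S_\ell$ after $S_{\ell-1}$ and before $S_{\ell+1}$, so
Lemma~\ref{lem:file} gives
\[
p_\ell(t)\,p_\ell(t+1)=p_{\ell-1}(t+1)\,p_{\ell+1}(t)\qquad(1\le\ell\le n-1).
\]
By induction on $\ell$, we have $p_\ell(t+1)/p_{\ell-1}(t+1)=z_{t+\ell}$, and so
$p_{\ell+1}(t)=p_\ell(t)\,z_{t+\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for promotion]
The case $\ell=n$ of~\eqref{eq:corner} says that any $n$ consecutive $z$'s
multiply to $d_n=\alpha^b\omega^a$. Multiplying~\eqref{eq:corner} over
$0\le t<n$ therefore gives
\[
\prod_{t=0}^{n-1}|\pi^tf|_\ell=\frac{(\alpha^b\omega^a)^\ell}{d_\ell^{\,n}}
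=\alpha^{A_\ell}\omega^{B_\ell}.
\]
Each of $A_\ell$ and $B_\ell$ goes linearly from $0$ up to $ab$ and back to $0$ as
$\ell$ goes from $0$ to $n$, so each sums to $nab/2$.
\end{proof}

For example, take $a=b=2$ and $\alpha=\omega=1$, and let $f$ have the values
$1,2,3,6$ at $(1,1)$, $(2,1)$, $(1,2)$, $(2,2)$. Under promotion the left corner
runs through $2,3,\frac12,\frac13$. The partial products $2,6,3,1$ are
$|f|_1,\dots,|f|_4$.

\section{Two walks}
\label{sec:walks}

An array $f$ defines two random walks on $P$. The \emph{downward walk} steps from
$x$ to $y\lessdot x$ with probability $f(y)/L_f(x)$ and stops at $(1,1)$. The
\emph{upward walk} steps from $y$ to $x\gtrdot y$ with probability $R_f(y)/f(x)$
and stops at $(a,b)$. For $1\le i\le k\le a$, let
\begin{align*}
D_f(i,k)&=\Pr\bigl[\text{the downward walk from $(k,b)$ visits $(i,1)$}\bigr],\\
U_f(i,k)&=\Pr\bigl[\text{the upward walk from $(i,1)$ visits $(k,b)$}\bigr].
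\end{align*}
Because of where the walks stop, $D_f(1,k)=U_f(i,a)=1$.

\begin{lemma}
\label{lem:dual}
If $1\le i\le k<a$, then $U_f(i,k)=D_f(i+1,k+1)$.
\end{lemma}

\begin{proof}
Both sides are $1$ if $b=1$, so let $b>1$. Name each square of the Hasse diagram
after its bottom corner $(m,j)$, where $m<a$ and $j<b$. Mark the squares
independently, marking $(m,j)$ with probability
\[
\frac{f(m+1,j)}{f(m+1,j)+f(m,j+1)}
=\frac{1/f(m,j+1)}{1/f(m,j+1)+1/f(m+1,j)}.
\]
The first fraction is the chance that the downward walk changes its second
coordinate at the top corner of the square. The second is the chance that the
upward walk does so at the bottom corner. We may therefore steer both walks by the
marks: at such a corner, a walk changes its second coordinate exactly when the
square is marked. All other steps are forced, and neither walk consults a square
twice. See Figure~\ref{fig:walks}.

We claim that both sides of the lemma equal the probability that there are marked
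squares $(m_1,1),\dots,(m_{b-1},b-1)$ with
\begin{equation}
\label{eq:chain}
i\le m_1\le m_2\le\dots\le m_{b-1}\le k.
\end{equation}
The upward walk from $(i,1)$ searches for such a chain greedily. It takes the
least possible $m_1\ge i$, then the least possible $m_2\ge m_1$, and so on. If it
runs out of candidates, its first coordinate reaches $a$ and it misses $(k,b)$.
Otherwise it arrives at $(m_{b-1},b)$, and visits $(k,b)$ exactly when
$m_{b-1}\le k$. Its choices are termwise at most those of any
chain~\eqref{eq:chain}, so it succeeds exactly when a chain exists.

The downward walk from $(k+1,b)$ makes the same search from the other end. It takes
the greatest possible $m_{b-1}\le k$, then the greatest possible
$m_{b-2}\le m_{b-1}$, and so on. Either its first coordinate drops to $1$ and it
misses $(i+1,1)$, or it arrives at $(m_1+1,1)$ and visits $(i+1,1)$ exactly when
$m_1\ge i$. So it too succeeds exactly when a chain exists.
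\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(-0.55cm,0.55cm)},y={(0.55cm,0.55cm)}]
\foreach \m/\j in {2/1,4/1,1/2,3/2,3/3,4/3}
  \fill[gray!30] (\m,\j) -- ++(1,0) -- ++(0,1) -- ++(-1,0) -- cycle;
\foreach \m in {1,...,5} \draw[gray] (\m,1) -- (\m,4);
\foreach \j in {1,...,4} \draw[gray] (1,\j) -- (5,\j);
\draw[very thick,->] (1,1)--(2,1)--(2,2)--(3,2)--(3,3)--(3,4)--(4,4);
\draw[very thick,dashed,->] (5,4)--(5,3)--(4,3)--(4,2)--(3,2)--(3,1)--(2,1);
\node[below] at (1,1) {\small $(i,1)$};
\node[below left] at (2,1) {\small $(i+1,1)$};
\node[above right] at (4,4) {\small $(k,b)$};
\node[above] at (5,4) {\small $(k+1,b)$};
\end{tikzpicture}
\caption{The upward walk (solid) and the downward walk (dashed) on
$[5]\times[4]$, with $i=1$ and $k=4$. Marked squares are shaded.}
\label{fig:walks}
\end{figure}

Rowmotion relates the two walks in a second way, and alternating the two relations
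carries us from one side of $P$ to the other.

\begin{lemma}
\label{lem:side}
If $(f_t)$ is a rowmotion orbit and $1\le k\le a$, then
\[
f_t(k,b)\,f_{t+a+1-k}(a+1-k,1)=\alpha\omega.
\]
\end{lemma}

\begin{proof}
Write $f_t(0,1)=\alpha$ and $f_t(a+1,b)=\omega$, so that $L_t(i,1)=f_t(i-1,1)$ and
$R_t(k,b)=f_t(k+1,b)$. Give each $x\in P$ the weight
\[
\frac{f_t(x)}{L_t(x)}=\frac{R_{t+1}(x)}{f_{t+1}(x)};
\]
the two expressions agree by~\eqref{eq:row}. For $1\le i\le k\le a$, let
$Z_t(i,k)$ be the sum, over the saturated chains from $(i,1)$ to $(k,b)$, of the
product of the weights of their elements. Apart from one factor at each end, this
product is the probability of descending the chain under $f_t$ (by the first
expression) and also of ascending it under $f_{t+1}$ (by the second). Precisely,
\begin{equation}
\label{eq:two}
Z_t(i,k)=\frac{f_t(k,b)}{f_t(i-1,1)}\,D_{f_t}(i,k)
=\frac{f_{t+1}(k+1,b)}{f_{t+1}(i,1)}\,U_{f_{t+1}}(i,k).
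\end{equation}
Applying Lemma~\ref{lem:dual} to the last expression gives
\begin{equation}
\label{eq:shift}
Z_t(i,k)=Z_{t+1}(i+1,k+1)\qquad(k<a).
\end{equation}
Since $D_f(1,k)=U_f(i,a)=1$, equations~\eqref{eq:two} and~\eqref{eq:shift} yield
\[
\frac{f_t(k,b)}{\alpha}=Z_t(1,k)=Z_{t+a-k}(a+1-k,a)
=\frac{\omega}{f_{t+a+1-k}(a+1-k,1)}.\qedhere
\]
\end{proof}

\section{Reciprocity and periodicity}
\label{sec:period}

Let $x\mapsto x^*$ be the order-reversing involution of $\hat P$ that sends
$(i,j)$ to $(a+1-i,b+1-j)$ and exchanges $\hat0$ and $\hat1$. Note that
$\rk x+\rk x^*=n$. The next statement is due to Grinberg and Roby~\cite{GR15}.

\begin{theo}
\label{thm:recip}
Every rowmotion orbit satisfies $f_t(x)\,f_{t+\rk x^*}(x^*)=\alpha\omega$ for all
$x\in P$ and $t\in\Z$. Consequently $f_{t+n}=f_t$.
\end{theo}

\begin{proof}
Define the reflection $f^*_t(x)=\alpha\omega/f_{t+\rk x^*}(x^*)$ for $x\in\hat P$;
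it has the boundary values $\alpha$ and $\omega$. Reflection exchanges upper and
lower covers, so for $x\in P$ and $s=t+\rk x^*$,
\[
L_{f^*_t}(x)=\frac{\alpha\omega}{R_{s+1}(x^*)},\qquad
R_{f^*_{t+1}}(x)=\frac{\alpha\omega}{L_s(x^*)}.
\]
Hence~\eqref{eq:row} for $f$ at $(x^*,s)$ gives~\eqref{eq:row} for $f^*$ at
$(x,t)$. So $(f^*_t)$ is a rowmotion orbit. By Lemma~\ref{lem:side} it agrees with
$(f_t)$ on the side $j=b$ at all times.

But that side determines an orbit. Indeed, for $j\ge2$, equation~\eqref{eq:row}
reads
\[
f_t(i,j-1)=\frac{f_t(i,j)\,f_{t+1}(i,j)}{R_{t+1}(i,j)}-f_t(i-1,j),
\]
with the last term omitted if $i=1$, and the right side involves only $\omega$ and
entries whose second coordinate is at least $j$. Downward induction on $j$ gives
$f^*_t=f_t$, which is the first claim. Using it twice,
\[
f_t(x)=\frac{\alpha\omega}{f_{t+\rk x^*}(x^*)}=f_{t+\rk x^*+\rk x}(x)=f_{t+n}(x).
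\qedhere
\]
\end{proof}

\section{Recombination}
\label{sec:recombine}

\begin{lemma}
\label{lem:shear}
Let two sequences of arrays be related by $g_t(i,j)=f_{t+j}(i,j)$. Then $(g_t)$ is
a promotion orbit if and only if $(f_t)$ is a rowmotion orbit.
\end{lemma}

\begin{proof}
When promotion reaches $x=(i,j)$, it has toggled the left neighbors of $x$ but not
the right ones. So $(g_t)$ is a promotion orbit if and only if
$g_t(x)g_{t+1}(x)=LR$ for all $x$ and $t$, where $L$ is formed from $g_t(i-1,j)$
and $g_{t+1}(i,j-1)$, and $R$ from $g_{t+1}(i+1,j)$ and $g_t(i,j+1)$. (Points
outside $P$ are omitted, with $L=\alpha$ at $(1,1)$ and $R=\omega$ at $(a,b)$.)
The first two of these are entries of $f_{t+j}$ and the last two are entries of
$f_{t+j+1}$. The condition is thus~\eqref{eq:row} at time $t+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:shear} matches the orbits of $\rho$ with those of $\pi$ by shifting
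time at each element. So the two maps have the same order, and it divides $n$ by
Theorem~\ref{thm:recip}. A shift of time does not change a product over a full
period, so matched orbits satisfy
\begin{equation}
\label{eq:same}
\prod_{t=0}^{n-1}f_t(x)=\prod_{t=0}^{n-1}g_t(x)\qquad(x\in P).
\end{equation}
Hence (i), proved for promotion in Section~\ref{sec:files}, holds for rowmotion.

To see that the order is exactly $n$, pick $u>0$ with $u^n\ne d_n$ and an array
$f$ with $d_\ell|f|_\ell=u^\ell$ for $1\le\ell\le n-1$. By~\eqref{eq:corner},
$z_0=\dots=z_{n-2}=u\ne z_{n-1}$, so the promotion orbit of $f$ has no period less
than $n$.
\end{proof}

Since (i) and $T^nf=f$ are identities of rational functions, they also hold for
complex arrays wherever the iterates are defined.

\section{Tropicalization and other homomesies}
\label{sec:tropic}

The remaining homomesies of~\cite{EP21} follow by the arguments given there, which
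we recall briefly. For real $f,\alpha,\omega$, the \emph{piecewise-linear} toggle
replaces $f(x)$ by $\max_{y\lessdot x}f(y)+\min_{y\gtrdot x}f(y)-f(x)$.

\begin{coro}
If $T$ is piecewise-linear promotion or rowmotion, then $T^n$ is the identity and
\[
\sum_{t=0}^{n-1}\sum_{x\in S_\ell}(T^tf)(x)=A_\ell\,\alpha+B_\ell\,\omega.
\]
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to $e^{Nf}$, $e^{N\alpha}$, $e^{N\omega}$, take
$\frac1N\log$, and let $N\to\infty$. Each birational toggle tends to the
piecewise-linear one, because $\frac1N\log(e^{Nu}+e^{Nv})\to\max(u,v)$ uniformly.
\end{proof}

Taking $f$, $\alpha$ and $\omega$ all equal to $1$ shows that
$A_\ell+B_\ell=n\,\#S_\ell$. Now take $\alpha=0$ and $\omega=1$, and let $f$ be the
indicator function of the complement of an order ideal $I$. The toggles are then
the combinatorial ones, and we recover the result of Propp and Roby that
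$\#(I\cap S_\ell)$ has average $A_\ell/n$ on every orbit.

Finally, multiplying the identity of Theorem~\ref{thm:recip} over a period shows
that $f(x)f(x^*)$ is multiplicatively homomesic under birational rowmotion, with
geometric mean $\alpha\omega$. By~\eqref{eq:same}, the same holds under promotion.

\end{document}
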